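\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A product formula for Kalman varieties of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
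\subjclass[2020]{Primary: 15A18; Secondary: 14N05, 15A15, 93B25}
\keywords{Eigenvector, Kalman variety, Kalman matrix, polar form, Vandermonde determinant}

\begin{document}

\begin{abstract}
Salizzoni, Sodomaco, and Weigert factored the determinant of the Kalman matrix of a
form $f$ into a discriminantal factor and the equations of the $\mu$-Kalman varieties
of $f$. We give a short proof of their theorem that uses no intersection theory. Each
equation is written explicitly as a product over the eigenvectors, and the
factorization becomes Vandermonde's identity. The degrees of the $\mu$-Kalman
varieties can be read off from the same product. We also show that the equations are
all reduced exactly when $f$ is squarefree.
\end{abstract}

\maketitle

\section{Introduction}

A general matrix $A\in\C^{n\times n}$ has $n$ eigenvectors up to scaling, and a given
nonzero form $f$ of degree $d$ vanishes on none of them. The special matrices for
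which the system
\[
A\,v=\lambda\,v\,,\qquad f(v)=0
\]
has a solution with $v\neq0$ make up the \emph{Kalman variety} $\kk(f)$. This note is
about its equation.

The study of such loci began with Ottaviani and Sturmfels \cite{OS}, who required an
eigenvector to lie in a linear subspace. Equations and syzygies in that setting are
the subject of \cite{Sam}, and a version for tensors is treated in \cite{SSV}. For a
linear form $f$, the equation of $\kk(f)$ is the determinant of the observability
matrix of control theory. For arbitrary $d$, Salizzoni, Sodomaco, and Weigert
\cite{SSW} defined an analogous square matrix $K_d(f)$. Their main theorem
\cite[Thm.~4.16]{SSW} says that $\det K_d(f)$ is the product of a factor independent
of $f$ and of the equations of certain hypersurfaces $\kk_\mu(f)$. These are indexed
by partitions $\mu$ of $d$, and one of them is $\kk(f)$.

The proof in \cite{SSW} shows that each factor divides the determinant, and then
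compares degrees. The longest step is the computation of $\deg\kk_\mu(f)$. It requires
a decomposition of an incidence variety indexed by set partitions, a recursion in a
Chow ring, an identity for Stirling numbers, and a transversality argument. A local
analytic argument handles the multiplicities in the factor independent of $f$. More
recently, Bencze \cite{Ben} factored a related determinant, attached to tuples of
matrices, also by divisibility and a degree count.

We compute the determinant directly. Diagonalizing $A$ turns an observability matrix
into a Vandermonde matrix with rescaled columns. This is classical, see \cite{FW} for
a factorization valid for cyclic matrices, and it is applied to $K_d(f)$ in the proof
of \cite[Lem.~4.15]{SSW} to obtain one of the divisibilities. Our contribution is to
show that the column factors, suitably grouped and normalized, \emph{are} the
equations of the varieties $\kk_\mu(f)$. No degree has to be known in advance.

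In Section~\ref{sec: definitions}, we recall the definitions and prove a lemma on the
polar forms of $f$. In Section~\ref{sec: equations}, we introduce the product formula
\eqref{eq: product} and show in Theorem~\ref{thm: equations} that it defines
$\kk_\mu(f)$. In Section~\ref{sec: determinant}, we derive the factorization for every
$f\neq0$, which is Theorem~\ref{thm: main}. If $f$ has a repeated factor, the
equations must be taken with multiplicities, as Remark~\ref{rmk: nonreduced} shows.
The proofs use only linear algebra, symmetric polynomials, unique factorization, and
basic facts on irreducible varieties. They rely on no result of \cite{OS} or
\cite{SSW}.

\section{Definitions and polar forms}\label{sec: definitions}

We work over $\C$, although every argument applies unchanged over an algebraically
closed field of characteristic zero. Topological terms refer to the Zariski topology.

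\begin{notation}
Fix $n\ge2$, $d\ge1$, and a nonzero form $f\in\C[x]_d$ in the variables
$x=(x_1,\ldots,x_n)^{\mathsf T}$. We write $\C[A]$ for the polynomial ring in the
entries of an $n\times n$ matrix $A$, and $e_1,\ldots,e_n$ for the standard basis
vectors. Let $E\coloneqq\{\alpha\in\N_0^n\mid|\alpha|=d\}$, with a fixed total order
$\prec$, and let $N\coloneqq|E|$. The row vector of coefficients of $g\in\C[x]_d$ is
$C_g\in\C^N$.

Let $P_d^{\le n}$ be the set of partitions $\mu=(\mu_1,\ldots,\mu_s)$ of $d$ with
$s\le n$ parts. Let $E_\mu$ consist of those $\alpha\in E$ whose nonzero entries are
$\mu_1,\ldots,\mu_s$ in some order. The sets $E_\mu$ are the orbits of the symmetric
group on $E$, so the integers
\begin{equation}\label{eq: k}
k_\mu\coloneqq\sum_{\alpha\in E_\mu}\alpha_i=\frac{d\,|E_\mu|}{n}\,,\qquad
k\coloneqq\sum_{\alpha\in E}\alpha_i=\sum_{\mu\in P_d^{\le n}}k_\mu
\end{equation}
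do not depend on $i$. For $\lambda=(\lambda_1,\ldots,\lambda_n)$, we put
\[
\delta(\lambda)\coloneqq\prod_{i<j}(\lambda_j-\lambda_i)\,,\qquad
\delta_d(\lambda)\coloneqq\prod_{\alpha\prec\beta}(\lambda^\beta-\lambda^\alpha)\,.
\]
\end{notation}

The objects in the next two definitions come from \cite[\S\S3--4]{SSW}. Our convention
for $\rho_d$ is the one in \cite[Ex.~3.2]{SSW}.

\begin{definition}
The \emph{$d$th symmetric power} of $A$ is the $N\times N$ matrix $\rho_d(A)$ such
that $C_g\,\rho_d(A)=C_{g(Ax)}$ for all $g\in\C[x]_d$. The \emph{Kalman matrix}
$K_d(f)$ is the $N\times N$ matrix with rows
\[
C_f\,\rho_d(A)^j=C_{f(A^jx)}\,,\qquad j=0,\ldots,N-1\,.
\]
Let $\Delta,\Delta_d\in\C[A]$ be the discriminants of the characteristic polynomials
of $A$ and $\rho_d(A)$. Removing from $\Delta_d$ the largest power of $\Delta$ that
divides it leaves the polynomial $\Delta_d^{\sat}$.
\end{definition}

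The map $\rho_d$ is multiplicative and sends $\diag(\lambda)$ to
$\diag(\lambda^\alpha)_{\alpha\in E}$. Hence, if $A$ has eigenvalues $\lambda$, then
\begin{equation}\label{eq: spectrum}
\det\rho_d(A)=(\det A)^k\,,\qquad\Delta(A)=\delta(\lambda)^2\,,\qquad
\Delta_d(A)=\delta_d(\lambda)^2\,,
\end{equation}
first for diagonalizable $A$ and then, by density, for all $A$.

Let $F$ be the symmetric $d$-linear form with $F(x,\ldots,x)=f(x)$. An exponent on an
argument of $F$ indicates how many times that argument is repeated.

\begin{definition}\label{def: mu Kalman}
For $\mu=(\mu_1,\ldots,\mu_s)\in P_d^{\le n}$, let $S_\mu\subseteq\C^{n\times n}$ be
the cone of matrices that have linearly independent eigenvectors $w_1,\ldots,w_s$ with
$F(w_1^{\mu_1},\ldots,w_s^{\mu_s})=0$. The \emph{$\mu$-Kalman variety}
$\kk_\mu(f)\subseteq\PP^{n^2-1}$ is the projectivization of the closure of $S_\mu$. In
particular, $\kk_{(d)}(f)=\kk(f)$.
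\end{definition}

All these polar forms appear as coefficients of $f$ after a linear substitution. For
an $n\times n$ matrix $T=(v_1|\cdots|v_n)$, we have
\begin{equation}\label{eq: c}
f(Tx)=\sum_{\alpha\in E}c_\alpha(T)\,x^\alpha\,,\qquad
c_\alpha(T)\coloneqq\binom{d}{\alpha}F(v_1^{\alpha_1},\ldots,v_n^{\alpha_n})\,.
\end{equation}
The polynomial $c_\alpha\in\C[T]$ is homogeneous of degree $\alpha_i$ in $v_i$, and
permuting the columns of $T$ permutes the $c_\alpha$ with $\alpha\in E_\mu$. At a
matrix with equal columns, multilinearity gives
\begin{equation}\label{eq: diagonal}
c_\alpha(w|\cdots|w)=\binom{d}{\alpha}f(w)\,,\qquad
\nabla c_\alpha(w|\cdots|w)=\frac1d\binom{d}{\alpha}
\bigl(\alpha_1\nabla f(w)\,\big|\cdots\big|\,\alpha_n\nabla f(w)\bigr)\,.
\end{equation}

\begin{lemma}\label{lem: polar}
If $f$ is squarefree, then so is $\prod_{\alpha\in E}c_\alpha\in\C[T]$. If $f$ is
irreducible, then so is each $c_\alpha$.
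\end{lemma}
\begin{proof}
Let $g$ be an irreducible factor of $c_\alpha$. It is homogeneous, so by
\eqref{eq: diagonal} the form $g(x|\cdots|x)$ is a factor of $f$ of degree $\deg g>0$.
This proves the second claim.

If $f$ is squarefree, then $\nabla f$ vanishes identically on no component of $\V(f)$.
Hence there is a matrix $W=(w|\cdots|w)$ with $g(W)=0$ and $\nabla f(w)\neq0$. By
\eqref{eq: diagonal} we have $\nabla c_\alpha(W)\neq0$, so $g^2$ does not divide
$c_\alpha$. If $g$ also divides $c_\beta$, then $\nabla c_\alpha(W)$ and
$\nabla c_\beta(W)$ are both multiples of $\nabla g(W)$. By \eqref{eq: diagonal}, the
vectors $\alpha$ and $\beta$ are then proportional, and $|\alpha|=|\beta|$ forces
$\alpha=\beta$.
\end{proof}

\section{Equations of \texorpdfstring{$\mu$}{mu}-Kalman varieties}\label{sec: equations}

Let $\ku\coloneqq\C^{n\times n}\setminus\V(\Delta)$ be the set of matrices with $n$
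distinct eigenvalues.

\begin{definition}
For $\mu\in P_d^{\le n}$ and $A=T\diag(\lambda)\,T^{-1}\in\ku$, we set
\begin{equation}\label{eq: product}
p_\mu(A)\coloneqq\left(\frac{\delta(\lambda)}{\det T}\right)^{k_\mu}
\prod_{\alpha\in E_\mu}c_\alpha(T)\,.
\end{equation}
\end{definition}

This value depends only on $A$. Indeed, scaling a column of $T$ by $t$ multiplies both
the product and $(\det T)^{k_\mu}$ by $t^{k_\mu}$, because of \eqref{eq: k}.
Reordering the eigenpairs preserves the product and changes $\delta(\lambda)$ and
$\det T$ by the same sign. This section is devoted to the following result.

\begin{theorem}\label{thm: equations}
The function $p_\mu$ is a homogeneous polynomial in $\C[A]$ of degree
$\frac{(n-1)d}{2}\,|E_\mu|$, and its zero locus is $\kk_\mu(f)$. If $f$ is squarefree,
then so is $\prod_\mu p_\mu$. If $f$ is irreducible, then so is each $p_\mu$.
\end{theorem}

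If $m_i$ of the $s$ parts of $\mu$ equal $i$, then
$|E_\mu|=\binom{n}{n-s,m_1,\ldots,m_d}$. Thus we recover the degree formula of
\cite[Thm.~4.3]{SSW}.

To control $p_\mu$ outside $\ku$, we use eigenvectors that depend polynomially on $A$
and $\lambda$. They are the ones produced by Krylov's method, see
\cite[Ch.~VII]{Gan}. Denominators are then excluded by a fact familiar in control
theory as the invariance of controllability under feedback.

\begin{lemma}\label{lem: polynomial}
The function $p_\mu$ is the restriction to $\ku$ of a polynomial in $\C[A]$, and this
polynomial is nonzero at some nilpotent matrix $J$.
\end{lemma}
\begin{proof}
Let $\ell_i(t)\coloneqq\prod_{j\neq i}(t-\lambda_j)$. For $u\in\C^n\setminus\{0\}$,
put
\[
T_u\coloneqq\bigl(\ell_1(A)u\,|\cdots|\,\ell_n(A)u\bigr)\,,\qquad
\kappa_u(A)\coloneqq\det\bigl(A^{n-1}u\,|\cdots|\,Au\,|\,u\bigr)\,.
\]
Then $T_u=(A^{n-1}u|\cdots|u)\,L$, where the $i$th column of $L$ lists the
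coefficients of $\ell_i$ by decreasing degree. Taking determinants in
$(\lambda_i^{n-j})_{i,j}\,L=\diag(\ell_i(\lambda_i))$ gives $\det L=\delta(\lambda)$,
so
\[
\det T_u=\kappa_u(A)\,\delta(\lambda)\,.
\]
The product $\prod_{\alpha\in E_\mu}c_\alpha(T_u)$ is a polynomial in $A$ and
$\lambda$ that is symmetric in $\lambda$. From now on, let $\lambda$ be the
eigenvalues of $A$. The product then becomes a polynomial $G_u\in\C[A]$. Moreover,
$A\,T_u=T_u\diag(\lambda)$ by the Cayley--Hamilton theorem, so we may use $T_u$ in
\eqref{eq: product} whenever it is invertible. This gives
\begin{equation}\label{eq: fraction}
p_\mu(A)=\frac{G_u(A)}{\kappa_u(A)^{k_\mu}}\qquad
\text{for all $A\in\ku$ with $\kappa_u(A)\neq0$}\,.
\end{equation}
Each $\kappa_u$ is a nonzero polynomial, and each $A\in\ku$ satisfies
$\kappa_u(A)\neq0$ when $u$ is the sum of an eigenbasis. Hence the fractions
\eqref{eq: fraction} are all the same rational function, which agrees with $p_\mu$ on
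the whole of $\ku$. In lowest terms, its denominator divides $\kappa_{e_i}^{k_\mu}$
for every $i$.

Changing the $i$th row of $A$ changes $A^je_i$ by a linear combination of
$e_i,\ldots,A^{j-1}e_i$, as one sees by induction on $j$. So $\kappa_{e_i}$ does not
involve the $i$th row of $A$, and neither does the denominator. Since $i$ is
arbitrary, the denominator is constant.

Finally, choose a basis $b_1,\ldots,b_n$ of $\C^n$ with $f(b_n)\neq0$. Define $J$ by
$Jb_i=b_{i+1}$ for $i<n$ and $Jb_n=0$, and take $u=b_1$. At $A=J$ we have $\lambda=0$
and $T_u=(b_n|\cdots|b_n)$, so $G_u(J)\neq0$ by \eqref{eq: diagonal}. Since
$G_u=\kappa_u^{k_\mu}p_\mu$, it follows that $p_\mu(J)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: equations}]
By Lemma~\ref{lem: polynomial}, $p_\mu$ is a nonzero polynomial. Scaling $\lambda$ in
\eqref{eq: product} shows that it is homogeneous of degree
$k_\mu\binom n2=\frac{(n-1)d}{2}|E_\mu|$.

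Linearly independent eigenvectors of $T\diag(\lambda)\,T^{-1}\in\ku$ are multiples of
distinct columns of $T$. Therefore \eqref{eq: c} and \eqref{eq: product} give
\[
\V(p_\mu)\cap\ku=S_\mu\cap\ku\,.
\]
This set is dense in $S_\mu$. Indeed, $S_\mu$ is a union of linear spaces, one for each
tuple $w_1,\ldots,w_s$ as in Definition~\ref{def: mu Kalman}, and each of these spaces
meets $\ku$. It is also dense in $\V(p_\mu)$. To see this, note that $\V(\Delta)$ is
irreducible, being the image under conjugation of
$\GL_n\times\{\text{upper triangular $B$ with $B_{11}=B_{22}$}\}$. A component of the
hypersurface $\V(p_\mu)$ that misses $\ku$ would thus equal $\V(\Delta)$ and contain
$J$, contrary to Lemma~\ref{lem: polynomial}. Hence $\V(p_\mu)=\overline{S_\mu}$.

Now let $f$ be squarefree, and suppose that $h^2$ divides $\prod_\mu p_\mu$ for an
irreducible $h\in\C[A]$. We have just seen that $h$ vanishes at some
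$T_0DT_0^{-1}\in\ku$ with $D$ diagonal. Keep $D$ fixed. Then $h(TDT^{-1})$ vanishes at
$T_0$, so it is not a unit of the ring $\C[T][1/\det T]$. By \eqref{eq: product}, its
square divides $\prod_{\alpha\in E}c_\alpha$ in this ring. This contradicts
Lemma~\ref{lem: polar}, because a squarefree polynomial stays squarefree after
localization.

Lastly, let $f$ be irreducible and fix $\alpha\in E_\mu$. Then $S_\mu\cap\ku$ is the
image of $\{T\in\GL_n\mid c_\alpha(T)=0\}\times\{\lambda\mid\delta(\lambda)\neq0\}$,
which is irreducible by Lemma~\ref{lem: polar}. So the squarefree polynomial $p_\mu$
has an irreducible zero locus, and is irreducible.
\end{proof}

\section{Determinant of the Kalman matrix}\label{sec: determinant}

We first identify the factor that is independent of $f$. The exponent $k$ below and the
idea of tracking signs under transpositions already appear in
\cite[Lem.~4.15, Thm.~4.16]{SSW}.

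\begin{lemma}\label{lem: discriminant}
The quotient $R\coloneqq\delta_d/\delta^k$ is a symmetric polynomial in $\lambda$.
Regarded as an element of $\C[A]$, it satisfies $R^2=\Delta_d^{\sat}$.
\end{lemma}
\begin{proof}
Fix $i\neq j$. A factor $\lambda^\beta-\lambda^\alpha$ of $\delta_d$ is divisible by
$\lambda_i-\lambda_j$ exactly when $\alpha-\beta=\pm t(e_i-e_j)$ for some $t\ge1$. It
is then a monomial times $\pm(\lambda_i^t-\lambda_j^t)$, so it is divisible only once.
The unordered pairs of this kind are $\{\alpha,\alpha-t(e_i-e_j)\}$ with $\alpha\in E$
and $1\le t\le\alpha_i$, and by \eqref{eq: k} there are $k$ of them. Thus $R$ is a
polynomial that is divisible by no $\lambda_i-\lambda_j$.

Since $R^2$ is symmetric, exchanging $\lambda_i$ and $\lambda_j$ sends $R$ to $\pm R$.
The minus sign would make $R$ divisible by $\lambda_i-\lambda_j$, so $R$ is symmetric.
Now \eqref{eq: spectrum} gives $\Delta_d=R^2\Delta^k$ in $\C[A]$, and restricting to
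diagonal matrices shows that $\Delta$ does not divide $R^2$.
\end{proof}

We fix the sign of the square root by setting $\sqrt{\Delta_d^{\sat}}\coloneqq R$. The
factorization of \cite[Thm.~4.16]{SSW} then holds with no undetermined scalar.

\begin{theorem}\label{thm: main}
For every $f\in\C[x]_d\setminus\{0\}$, we have
\begin{equation}\label{eq: main}
\det K_d(f)=\sqrt{\Delta_d^{\sat}}\prod_{\mu\in P_d^{\le n}}p_\mu\,.
\end{equation}
Each polynomial $p_\mu$ defines the hypersurface $\kk_\mu(f)$, and generates its
vanishing ideal if $f$ is squarefree. In particular, $\kk(f)$ is defined by
\[
\frac{\det K_d(f)}{\sqrt{\Delta_d^{\sat}}\,\prod_{\mu\neq(d)}p_\mu}\in\C[A]\,.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm: equations}, only \eqref{eq: main} needs proof, and it suffices to
check it at $A=T\diag(\lambda)\,T^{-1}\in\ku$. For $j=0,\ldots,N-1$, row $j$ of
$K_d(f)\,\rho_d(T)$ lists the coefficients of
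\[
f(A^jTx)=f\bigl(T\diag(\lambda)^jx\bigr)
=\sum_{\alpha\in E}(\lambda^\alpha)^j\,c_\alpha(T)\,x^\alpha\,.
\]
So $K_d(f)\,\rho_d(T)$ is the Vandermonde matrix of the numbers $\lambda^\alpha$, with
column $\alpha$ multiplied by $c_\alpha(T)$. Since $\det\rho_d(T)=(\det T)^k$ and
$k=\sum_\mu k_\mu$, we obtain
\[
\det K_d(f)=\frac{\delta_d(\lambda)}{(\det T)^k}\prod_{\alpha\in E}c_\alpha(T)
=R(\lambda)\left(\frac{\delta(\lambda)}{\det T}\right)^{k}
\prod_{\alpha\in E}c_\alpha(T)
=R(\lambda)\prod_{\mu\in P_d^{\le n}}p_\mu(A)\,.\qedhere
\]
\end{proof}

\begin{example}
For a plane conic we have $n=3$, $d=2$, and $k=4$. Dividing the product of the fifteen
binomials in $\delta_2$ by $\delta^4$ leaves
\[
\sqrt{\Delta_2^{\sat}}=\pm(\lambda_1\lambda_2\lambda_3)^3\cdot
\prod_{i<j}(\lambda_i+\lambda_j)\cdot
(\lambda_1^2-\lambda_2\lambda_3)(\lambda_2^2-\lambda_1\lambda_3)
(\lambda_3^2-\lambda_1\lambda_2)\,.
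\]
Both $p_{(2)}$ and $p_{(1,1)}$ have degree $6$. This accounts for the factor
$(\det A)^3$ and for the four factors of degrees $3,6,6,6$ found by computer in
\cite[Ex.~3.5]{SSW}.\hfill$\diamondsuit$
\end{example}

\begin{remark}\label{rmk: nonreduced}
The statement of \cite[Thm.~4.16]{SSW} allows any $f\neq0$. If $f$ is not squarefree,
its factors cannot all be taken to be reduced equations. Indeed,
$p_{(d)}=(\delta(\lambda)/\det T)^d\prod_if(v_i)$ is multiplicative in $f$, so a
repeated factor of $f$ produces a repeated factor of $p_{(d)}$. Passing to reduced
equations would then lower the degree of the right-hand side of \eqref{eq: main}. For
instance, if $n=2$ and $f=x_1^2$, then
\[
\det K_2(f)=2\,a_{12}^3\,\tr A\,\det A\,,\qquad
R=\tr A\,\det A\,,\qquad p_{(2)}=a_{12}^2\,,\qquad p_{(1,1)}=2\,a_{12}\,.
\]
Thus the factorization holds with reduced equations if and only if $f$ is squarefree.
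For all other $f$, formula \eqref{eq: product} supplies the correct multiplicities.
\end{remark}

\end{document}
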